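\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T^0}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
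\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sH}{\mathscr H}
\newcommand{\sW}{\mathscr W}
\newcommand{\sHg}{\mathscr H_{\mathrm{geom}}}
\newcommand{\sWg}{\mathscr W_{\mathrm{geom}}}
\newcommand{\tW}{\widetilde W}
\newcommand{\uH}{\underline H}
\newcommand{\sv}{\mathsf v}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\RG}{R\Gamma_c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Geometrization of principal series of quasi-split groups]{Geometrization of principal series representations of quasi-split groups over arbitrary local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamgarpour and Schedler realized the families of principal series representations attached to regular characters as categories of perverse sheaves. They worked with split groups in equal characteristic and excluded some small primes. They proved that the simple objects of the Hecke category are clean, that this category is the category of representations of the dual torus, and that it acts by exact functors. In this paper, we prove these theorems for every quasi-split group over every nonarchimedean local field, with no condition on ramification or residue characteristic. We also treat arbitrary characters: we express the stalks of the simple objects by Kazhdan--Lusztig polynomials, and determine exactly when cleanness and exactness hold.
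\end{abstract}
\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction: main results}

A family of principal series representations can often be realized on functions which transform by a character under a compact open subgroup. Such functions are traces of Frobenius of twisted sheaves on a quotient of the loop group. Kamgarpour and Schedler \cite{KS} studied these sheaves and proved conjectures of Drinfeld about them. They assumed that the group is split, that the field is $\Fq(\!(\varpi)\!)$, that its characteristic is not too small, and that the character is regular. In this article we remove the second and third hypotheses, weaken the first to quasi-splitness (which is needed to speak of principal series at all), and replace the fourth by a necessary and sufficient condition. The quasi-split and unequal characteristic cases were raised as open in \cite[\S 1.5]{KS}.

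Two ingredients make this possible. The first is a filtration on the root groups of a ramified $SU_3$ which depends on the character, and which in general is not a shift of the Bruhat--Tits filtration. The second is to let the compact open subgroup vary over an apartment and to cross one wall at a time. This replaces the intertwining theorem of Roche used in \cite{KS}, which excludes small primes.

\subsection{Principal series representations via compact open subgroups}
Let $F$ be any nonarchimedean local field, with residue field $\Fq$ of characteristic $p\neq\ell$. Let $K$ be the completion of its maximal unramified extension, and let $k=\overline{\mathbb F}_q$. Let $G$ be any connected quasi-split reductive group over $F$, with Borel subgroup $B=TU$. Let $\bG$ be its loop group, so that $\bG(\Fq)=G(F)$ and $\bG(k)=G(K)$. Let $\bT$ be the parahoric subgroup of $T(K)$; it is a connected proalgebraic group over $\Fq$.

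Fix a smooth character $\bar\mu$ of $T^0=\bT(\Fq)$ with values in $\Ql^\times$. The Lang isogeny gives a one-dimensional character sheaf $\chi$ on $\bT$ whose trace function is $\bar\mu$. The family of principal series attached to $\bar\mu$ is the parabolic induction
\[
\Pi=\iota_{B(F)}^{G(F)}\bigl(\ind_{T^0}^{T(F)}\bar\mu\bigr).
\]

\begin{theorem}\label{t:type}
There are a connected proalgebraic subgroup $\bJ\supseteq\bT$ of $\bG$ and a one-dimensional character sheaf $\cM$ on $\bJ$ extending $\chi$, both explicit and defined over $\Fq$, with the following property. The group $J=\bJ(\Fq)$ is compact and open, and $\ind_J^{G(F)}\mu\cong\Pi$, where $\mu$ is the trace function of $\cM$.
\end{theorem}

For split $G$ one can take Roche's pair $(J,\mu)$, which is the one used in \cite{KS}; see Example \ref{ex:Roche}.

\subsection{Geometrization: main theorems}
Let $\sWg$ be the category of $\cM$-twisted perverse $\Ql$-sheaves on $\bG/\bJ$. Let $\sHg$ be the category of those which are also $(\bJ,\cM)$-equivariant on the left. We work over $k$ unless we say otherwise, and write $\star$ for convolution with compact support. Note that $\bG/\bJ$ is in general not ind-proper.

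Let $\cN$ be the normalizer of $T$ in $G(K)$, and let $\tW_\chi$ be the stabilizer of $\chi$ in $\tW=\cN/\bT$. It contains $\Lambda=T(K)/\bT=X_*(T)_I$, where $I$ is the inertia group of $F$. We call $\chi$ \emph{regular} if $\tW_\chi=\Lambda$.

Each nondivisible root $\alpha$ of $G$ over $K$ gives a homomorphism to $G(K)$ from $SL_2(E)$ or from $SU_3(E/L)$, where $L$ and $E$ are finite separable extensions of $K$. In both cases the diagonal torus is $E^\times$. Let $\chi_\alpha$ be the pullback of $\chi$ to $\cO_E^\times$.

\begin{definition}
The root $\alpha$ is \emph{singular} in either of the following cases:
\begin{enumerate}
\item[(i)] $\chi_\alpha$ is trivial;
\item[(ii)] $\alpha$ is of type $SU_3$, $\chi_\alpha\circ\Nm_{E/L}$ is trivial, and $\chi_\alpha|_{\cO_L^\times}$ is nontrivial.
\end{enumerate}
We call $\chi$ \emph{nonsingular} if no root is singular.
\end{definition}

In \S\ref{ss:coxeter} we write $\tW_\chi=W^\circ\rtimes\Omega$, where $W^\circ$ is a Coxeter group generated by affine reflections. It is trivial exactly when $\chi$ is nonsingular; in particular, regular characters are nonsingular. We extend the length function $l$ and the Kazhdan--Lusztig polynomials $P_{u,w}$ to $\tW_\chi$ in the usual way, with $\Omega$ of length zero. Put $d(w)=\dim\bJ w\bJ/\bJ$.

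\begin{theorem}\label{t:KL}
Let $\chi$ be arbitrary.
\begin{enumerate}
\item[(i)] The simple objects of $\sHg$ are the intermediate extensions $\IC_w$ of rank one local systems on the orbits $\bJ w\bJ/\bJ$, one for each $w\in\tW_\chi$. Their stalks vanish outside the union of these orbits.
\item[(ii)] For all $u,w\in\tW_\chi$,
\[
\sum_i\dim H^{-d(u)-i}(\IC_w)_u\;\sv^i=\sv^{\,l(w)-l(u)}P_{u,w}(\sv^{-2}).
\]
\item[(iii)] Direct sums of shifts of the $\IC_w$ are closed under convolution. Their split Grothendieck ring is the equal parameter Hecke algebra of $W^\circ\rtimes\Omega$.
\item[(iv)] The following are equivalent: $l(w)=0$; the sheaf $\IC_w$ is clean; the functor $-\star\IC_w$ preserves $\sWg$.
\end{enumerate}
\end{theorem}

Here clean means that the $!$-extension and the $*$-extension of the local system agree.

\begin{theorem}\label{t:main}
The following are equivalent:
\begin{enumerate}
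\item[(a)] $\chi$ is nonsingular;
\item[(b)] every simple object of $\sHg$ is clean;
\item[(c)] $\sHg\star\sHg\subseteq\sHg$;
\item[(d)] $\sWg\star\sHg\subseteq\sWg$.
\end{enumerate}
When they hold, $\sHg$ is semisimple and $\IC_u\star\IC_w\cong\IC_{uw}$.
\end{theorem}

\begin{theorem}\label{t:monoidal}
If $\chi$ is regular, there is an equivalence of monoidal abelian categories $\Rep(\check T^I)\simeq\sHg$. For sheaves over $\Fq$ it gives an equivalence with $\Rep(\check T^I\rtimes\Gal(k/\Fq))$.
\end{theorem}

Here $\check T$ is the dual torus, and representations are finite dimensional, algebraic on $\check T^I$ and continuous on the Galois group. Cleanness and perversity can be tested over $k$. Thus Theorems \ref{t:main} and \ref{t:monoidal} contain the three main theorems of \cite{KS}. Every connected reductive group over $F$ becomes quasi-split over a finite unramified extension, so the statements over $k$ apply to all of them.

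\subsection{Relation to earlier work}
For split groups with restrictions on $p$, Theorem \ref{t:type} is due to Roche \cite{Ro}. Types were constructed for tame groups by Kim and Yu \cite{KY}, and for classical groups with $p\neq2$ by Miyauchi and Stevens \cite{MS}. The difficulty of extending Roche's construction to all quasi-split groups is pointed out in \cite[\S 3]{Ri}. The recent preprint \cite{Ty} treats types and covers for reductive $p$-adic groups in general. We do not use it, and we claim no priority for the bare existence of types. For geometrization we need one-dimensional types that come from connected algebraic groups. Our singular roots match the known reducibility of rank one principal series; see \cite{Ke} and \cite[\S 1]{Sol}.

In depth zero, where $\bJ$ is an Iwahori subgroup, the role of $W^\circ$ and the cleanness of objects of length zero are familiar from \cite{LY,Li,DLYZ}. Xia \cite{Xia} identified certain Hecke categories of positive depth, for classical groups in equal characteristic, with affine Hecke categories.

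We borrow several ideas. Deducing cleanness and exactness from the invertibility of standard objects is the strategy of \cite{KS}, where it is credited in part to Gaitsgory. The parity argument in \S\ref{ss:KL} follows \cite{Sp}. The passage from dominant to arbitrary coweights in \S\ref{ss:monoidal} is the construction of Wakimoto sheaves \cite{AB}.

We do not prove the monoidal equivalence with an endoscopic Hecke category conjectured in \cite[\S 1.4]{KS} for general characters. Theorem \ref{t:KL} is its numerical counterpart for quasi-split groups. Nor do we compute the associator of $\sHg$ when $\chi$ is nonsingular but not regular.

\section{Compact open subgroups}\label{s:groups}

The four computations of this section are postponed to Appendix \ref{s:app}.

\subsection{Conventions}
All schemes are perfect, and we describe subschemes by their $k$-points. The quotient of $\bG$ by an Iwahori subgroup is an increasing union of perfections of projective varieties \cite{PR,Zhu,BS}.

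Let $v$ be the valuation of $\overline K$. For a finite extension $E/K$, put $E_{>c}=\{y\in E\mid v(y)>c\}$, and define $E_{\ge c}$ likewise. A \emph{character sheaf} means a multiplicative rank one local system of finite order. Let $\theta$ be one on $\cO_E^\times$. For a morphism $\omega$ to $\cO_E^\times$, we write $\theta(\omega)$ for the isomorphism class of $\omega^*\theta$; thus $\theta(\omega\omega')=\theta(\omega)\theta(\omega')$. The \emph{depth} $\dep\theta$ is the least $r\ge0$ such that $\theta$ is trivial on $1+E_{>r}$.

\begin{lemma}\label{l:norm}
Let $m\in\{2,3\}$. Either let $E/L$ be separable of degree $m$, with norm $\Nm$ and trace $\Tr$, or let $E=L$, $\Nm y=y^m$ and $\Tr y=my$. Assume $\Tr\neq0$, and put $t=\min_{y\neq0}(v(\Tr y)-v(y))$. For every character sheaf $\theta$ on $\cO_L^\times$,
\[
\dep(\theta\circ\Nm)\le\dep\theta\le\dep(\theta\circ\Nm)+2t.
\]
\end{lemma}

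\begin{proof}
The first inequality is clear. Put $\rho=\dep(\theta\circ\Nm)$, and choose $\tau$ with $\Tr\tau=1$ and $v(\tau)=-t$. For $y\in L$ we have $\Nm(1+\tau y)=1+y+c_2y^2+c_3y^3$ with $v(c_j)\ge-jt$. By Hensel's lemma this is an isomorphism $L_{>\rho+2t}\to1+L_{>\rho+2t}$. On its domain $v(\tau y)>\rho$, so it pulls $\theta$ back to the trivial sheaf.
\end{proof}

Let $S\subseteq T$ be the maximal $K$-split subtorus and $\Phi$ its set of nondivisible roots. Let $U_\alpha\subset G(K)$ be the root group of $\alpha\in\Phi$, which includes that of $2\alpha$. Fix a Chevalley--Steinberg system \cite[\S\S 4.1--4.2]{BT}. For type $SL_2$ we use the usual elementary matrices $u_\pm(a)$ and $h_\alpha(\omega)=\mathrm{diag}(\omega,\omega^{-1})$. For type $SU_3$ we use the form $X_1\bar X_{-1}-X_0\bar X_0+X_{-1}\bar X_1$ and
\[
u_+(a,b)=\begin{pmatrix}1&a&b\\0&1&\bar a\\0&0&1\end{pmatrix}\quad(b+\bar b=a\bar a),\qquad
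h_\alpha(\omega)=\mathrm{diag}(\omega,\bar\omega/\omega,\bar\omega^{-1}),
\]
and $u_-(a,b)$ is the transpose of $u_+(a,b)$. The functions
\[
\varphi_{\pm\alpha}(u_\pm(a))=v(a),\qquad\varphi_{\pm\alpha}(u_\pm(a,b))=v(b)/2
\]
form a valuation of the root datum. It identifies the apartment $\cA$ of $S$ with $X_*(S)\otimes\mathbb R$.

\subsection{Filtrations of the root groups}\label{ss:filt}
We now lower $\varphi_\alpha$ to a function $f_\alpha$ which depends on $\chi$. For type $SL_2$, put
\[
f_\alpha=\varphi_\alpha-\tfrac12\dep\chi_\alpha.
\]

For type $SU_3$, scale $v$ temporarily so that $v(E^\times)=\bZ$; then $v(L^\times)=2\bZ$. Let $E^0=\ker\Tr$, and let $t$ be as in Lemma \ref{l:norm}. For a character sheaf $\theta$ on $\cO_E^\times$, put
\[
r=\dep\theta,\qquad r_0=\dep(\theta|_{\cO_L^\times}),\qquad\rho=\dep(\theta\circ\Nm),\qquad A=r+t+\rho-r_0.
\]
Lemma \ref{l:norm} gives
\begin{equation}\label{e:depths}
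\rho\le r_0\le\min\{r,\rho+2t\},\qquad A\ge\max\{t,r-t\}.
\end{equation}
Call $\eta\in E$ \emph{adapted} to $\theta$ if $\Tr\eta=1$, $v(\eta)=r_0-r-t=\rho-A$, and
\begin{equation}\label{e:adapted}
\theta(1+\eta z)=1\quad\text{on }\{z\in E^0\mid v(\eta z)>r_0/2\}.
\end{equation}
Given such an $\eta$, define a valuation $\nu=\nu_\theta$ of the $L$-vector space $E$ by
\[
\nu(\eta c+z)=\min\{v(c)-A,\ v(z)-r_0/2\},\qquad c\in L,\ z\in E^0.
\]

\begin{lemma}\label{l:nu}
Adapted elements exist, and $\nu$ does not depend on the choice. For $b\in E^\times$:
\begin{enumerate}
\item[(i)] $v(b)-A\le\nu(b)=\nu(\bar b)\le\min\{v(b)-\rho/2,\ v(\Tr b)-A\}$;
\item[(ii)] $|\nu_\theta(b)-\nu_{\theta'}(b)|\le\dep(\theta/\theta')$ for every character sheaf $\theta'$.
\end{enumerate}
\end{lemma}

See \S\ref{ss:A1} for the proof. With $\theta=\chi_\alpha$, define
\[
f_\alpha(u_+(a,b))=\nu(b)/2.
\]
The same formula gives $f_{-\alpha}(u_-(a,b))$, because $\bar\eta$ is adapted to $\chi_{-\alpha}(\omega)=\chi_\alpha(\bar\omega)^{-1}$. A change of coordinates multiplies $b$ by an element of $L^\times$ or conjugates it. Hence, in both types, $\varphi_\alpha-f_\alpha$ is bounded, nonnegative, and depends only on $(G,T,\alpha,\chi)$.

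\subsection{Rank one and rank two}\label{ss:rank}
Fix $\alpha\in\Phi$ and $c\in\mathbb R$. Define $U_\pm^>\subseteq U_\pm'\subseteq U_\pm\subset U_{\pm\alpha}$ by
\[
U_\pm=\{f_{\pm\alpha}\ge\pm c\},\qquad U'_\pm=U_\pm\cap\{\varphi_{\pm\alpha}>\pm c\},\qquad U^>_\pm=\{f_{\pm\alpha}>\pm c\}.
\]

\begin{proposition}\label{p:rankone}
\begin{enumerate}
\item[(i)] These are groups normalized by $\bT$, and $U_\pm^>$ is normal in $U_\pm$. The groups $U_\pm$ and $U^>_\pm$ are connected. The two quotients $U_\pm/U^>_\pm$ are affine spaces of the same dimension $d\le2$. The torus $S(k)$ acts linearly on them, with weights that are positive multiples of $\pm\alpha$.
\item[(ii)] For $g\in U_+$ and $g'\in U'_-$, we have $gg'\in g'U_-^>h_\alpha(\omega)U_+$, with $\omega=\omega(g,g')\in\cO_E^\times$. The sheaf $\chi_\alpha(\omega)$ is trivial on $U_+\times U_-^>$. It is nontrivial on $U_+\times\{g'\}$ if $g'\notin U_-^>$.
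\item[(iii)] Each $g'\in U_-\setminus U'_-$ lies in $U_+m(g')U_+$, with $m(g')\in\cN$. All the $m(g')$ have the same image $s\in\tW$, the reflection in the hyperplane $\alpha=-c$. They interchange $U_+,U'_+,U^>_+$ with $U_-,U'_-,U^>_-$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:comm}
Let $\alpha\neq\pm\beta$ in $\Phi$, and let $g\in U_\alpha$ and $g'\in U_\beta$. Then $[g,g']$ is a product of elements $g_\gamma\in U_\gamma$, where $\gamma=i\alpha+j\beta\in\Phi$ with $i,j\in\mathbb Q_{>0}$, and
\[
f_\gamma(g_\gamma)\ge if_\alpha(g)+jf_\beta(g').
\]
\end{proposition}

See \S\S\ref{ss:A2} and \ref{ss:A3} for the proofs.

\subsection{The groups $\bJ_x$}
For $x\in\cA$, put $U_{\alpha,x}=\{g\in U_\alpha\mid f_\alpha(g)+\alpha(x)\ge0\}$. A \emph{wall} is a hyperplane $H=\{\alpha=-c\}$ for which the dimension $d=d_H$ in Proposition \ref{p:rankone} is positive. The walls form a locally finite arrangement. A point on no wall is \emph{generic}, and the components of the set of generic points are \emph{chambers}. For generic $x$, put
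\[
\bJ_x=\langle\bT,\ U_{\alpha,x}\mid\alpha\in\Phi\rangle.
\]
For any positive system, Proposition \ref{p:comm} shows that $\bJ_x^\pm=\prod_{\pm\alpha>0}U_{\alpha,x}$ is a group, independent of the order of the factors.

\begin{proposition}\label{p:J}
For every positive system, $\bJ_x=\bJ_x^-\times\bT\times\bJ_x^+$. The pullback $\cM_x$ of $\chi$ along the middle projection is a character sheaf, independent of the positive system.
\end{proposition}

\begin{proof}
Let $X=\bJ_x^-\bT\bJ_x^+$, and let $\cM_x$ be the pullback of $\chi$ to $X$. Let $\alpha$ be a simple root, and let $V^\pm$ be the product of the $U_{\beta,x}$ with $\pm\beta>0$ and $\beta\neq\pm\alpha$. Then $X=V^-U_{-\alpha,x}\bT U_{\alpha,x}V^+$. Apply Proposition \ref{p:rankone}(ii) with $c=-\alpha(x)$, so that $U_-=U_-^>$. It shows that interchanging $U_{\alpha,x}$ and $U_{-\alpha,x}$ changes neither $X$ nor $\cM_x$. So both are independent of the positive system.

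Any root $\alpha$ is negative for some positive system. Hence $U_{\alpha,x}$ preserves $X$ on the left, and $\cM_x$ pulls back to $\Ql\boxtimes\cM_x$ on $U_{\alpha,x}\times X$. Likewise $\bT$ preserves $X$, and $\cM_x$ pulls back to $\chi\boxtimes\cM_x$. Since $X$ is the product of these subgroups, it is a group and $\cM_x$ is multiplicative.
\end{proof}

The group $\bJ_x$ is connected and depends only on the chamber of $x$. It lies in an Iwahori subgroup and contains a congruence subgroup. Since $\varphi_\alpha-f_\alpha$ is canonical, $w\in\tW_\chi$ permutes the walls and conjugates $(\bJ_x,\cM_x)$ to $(\bJ_{wx},\cM_{wx})$. For the same reason, $(\bJ_x,\cM_x)$ is defined over $\Fq$ if Frobenius fixes $x$. Such generic points exist, because Frobenius fixes a point of $\cA$ and a strictly dominant direction. \emph{The pair $(\bJ,\cM)$ of the introduction is $(\bJ_x,\cM_x)$ for any such $x$.}

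\begin{exam}\label{ex:Roche}
Let $G$ be split, let $x$ be small and strictly dominant, and put $c_\alpha=\dep\chi_\alpha+1$. Then $U_{\alpha,x}$ has level $\lfloor c_\alpha/2\rfloor$ for $\alpha>0$ and $\lceil c_\alpha/2\rceil$ for $\alpha<0$. This is Roche's group.
\end{exam}

For generic $x,y$, let $d(x,y)$ be the sum of $d_H$ over the walls separating them. Choose a positive system with $\alpha(x)\ge\alpha(y)$ for $\alpha>0$. Then $\bJ_x\cap\bJ_y=\bJ_x^-\bT\bJ_y^+$. This group is connected, and $\cM_x$ and $\cM_y$ agree on it. Moreover, $\bJ_x\bJ_y/\bJ_y=\bJ_x^+/\bJ_y^+$ is an affine space of dimension $d(x,y)$. If $d(x,z)=d(x,y)+d(y,z)$, one positive system gives $\bJ_x^+\supseteq\bJ_y^+\supseteq\bJ_z^+$ and the reverse inclusions for the negative parts. In that case multiplication is an isomorphism
\begin{equation}\label{e:prod}
\bJ_x\bJ_y\times^{\bJ_y}\bJ_y\bJ_z\xrightarrow{\ \sim\ }\bJ_x\bJ_z.
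\end{equation}

\subsection{Relevant double cosets}\label{ss:wall}
Call $\bJ_xg\bJ_y$ \emph{relevant} if $\cM_x(j)$ and $\cM_y(g^{-1}jg)$ agree on the identity component of $\bJ_x\cap g\bJ_yg^{-1}$. The double cosets $\bJ_xw\bJ_y$, for $w\in\tW$, are distinct by the Iwahori--Bruhat decomposition. Such a double coset is relevant if and only if $w\in\tW_\chi$. Necessity follows by restricting to $\bT$, and sufficiency from the previous paragraph.

Now let $x$ and $y$ lie in adjacent chambers, separated by the wall $\alpha=-c$, with $\alpha(x)>\alpha(y)$. We use the notation of \S\ref{ss:rank}. Let $\bP$ be the group generated by $\bJ_x$ and $\bJ_y$, and put
\[
\bQ=U_-'\bJ_x,\qquad O=\bJ_y\bJ_x/\bJ_x=U_-/U_-^>.
\]
If $U'_-\neq U_-$, let $n$ be one of the elements $m(g')$.

\begin{lemma}\label{l:P}
The orbit $O$ is open in $\bP/\bJ_x$, and the only relevant $\bJ_x$-double coset in $\bQ$ is $\bJ_x$. If $U'_-=U_-$, then $\bP=\bQ$. Otherwise $\bP=\bQ\sqcup\bJ_xn\bJ_x$ and $n\bJ_xn^{-1}=\bJ_y$, so that $\bJ_xn\bJ_x/\bJ_x=nO$.
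\end{lemma}

\begin{proof}
By Proposition \ref{p:rankone}(ii), $Q=U'_-\bT U_+=U_+\bT U'_-$ is a group. If $n$ exists, then part (iii) gives $nQn^{-1}=U_+'\bT U_-\subseteq Q\cup QnQ$, so $P=Q\cup QnQ$ is a group. Also
\[
U'_-nU'_-=U'_-U'_+n\subseteq U_+\bT U'_-n=U_+\bT nU'_+,
\]
so $QnQ=U_+\bT nU_+$. If $n$ does not exist, put $P=Q$.

Make $\alpha$ simple, and let $V^\pm$ be as in the proof of Proposition \ref{p:J}. By Proposition \ref{p:comm}, applied at a general point of the common face of the two chambers, $P$ normalizes $V^\pm$. Since $V^+V^-\subseteq\bJ_x$, the sets $V^-QV^+$ and $V^-PV^+$ are groups. They equal $\bQ$ and $\bP$. This gives the decomposition of $\bP$ and the formula for $n\bJ_xn^{-1}$; note that $n\notin\bQ$, since $n$ is not in the big Bruhat cell. As $\bP$ is connected, $\bP/\bJ_x$ is irreducible of dimension $d$, so $O$ is open.

Finally, let $g'\in U'_-\setminus U^>_-$. By Proposition \ref{p:rankone}(ii), $U_+\subseteq\bJ_x\cap g'\bJ_xg'^{-1}$. On this connected subgroup $\cM_x(g)$ is trivial, whereas $\cM_x(g'^{-1}gg')=\chi_\alpha(\omega)$ is not.
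\end{proof}

Suppose that $U'_-\neq U_-$ and $s\in\tW_\chi$. Then $\bJ_xn\bJ_x$ carries a rank one local system which is $\cM_x$-equivariant on both sides. Its restriction to $U_-\setminus U'_-$ is $\chi(n^{-1}m(g'))$. This therefore descends to a local system $\cK$ on $Y=(U_-\setminus U'_-)/U^>_-$.

\begin{definition}
The wall is \emph{singular} if $U'_-\neq U_-$, $s\in\tW_\chi$, and $\RG(Y,\cK)\neq0$.
\end{definition}

\begin{lemma}\label{l:singular}
For a singular wall, $\RG(Y,\cK)\cong\RG(\Gm,\Ql)[1-d]$. A singular wall of the form $\alpha=-c$ exists if and only if the root $\alpha$ is singular.
\end{lemma}

See \S\ref{ss:A4} for the proof.

\section{Geometrization of the family and its Hecke algebra}

\subsection{The categories}
The sheaf $\cM_y$ comes from a finite central extension $\widetilde\bJ_y\to\bJ_y$ and a character of its kernel. Let $\sW_y$ be the corresponding summand of the bounded constructible derived category of $\bG/\widetilde\bJ_y$, with bounded supports. Let $\sH_{x,y}$ be the analogous summand of the $\widetilde\bJ_x$-equivariant derived category. We pull objects back to $\bG$ without shift, so they have stalks $\cF_g$ for $g\in G(K)$. Objects of $\sH_{x,y}$ geometrize functions with $f(jgj')=\mu_x(j)f(g)\mu_y(j')$, and their stalks vanish on irrelevant double cosets. Convolution is defined as usual, with
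\[
(\cF\star\cG)_g=\RG\bigl(h\in\bG/\bJ_y,\ \cF_h\otimes\cG_{h^{-1}g}\bigr).
\]
We use the perverse t-structure of $\bG/\widetilde\bJ_y$. For $\bJ=\bJ_x$, the hearts of $\sW_x$ and $\sH_{x,x}$ are $\sWg$ and $\sHg$. Up to a shift, these are the categories of \cite{KS}. We omit Tate twists.

The double coset $\bJ_x\bJ_y$ carries a unique equivariant rank one local system. Let $\Delta_{x,y}$ and $\nabla_{x,y}$ in $\sH_{x,y}$ be its $!$- and $*$-extensions, shifted by $[d(x,y)]$. Both are perverse, since the orbit is affine. The unit object is $\one=\Delta_{x,x}$. By \eqref{e:prod},
\begin{equation}\label{e:add}
\Delta_{x,y}\star\Delta_{y,z}\cong\Delta_{x,z}\qquad\text{if }d(x,z)=d(x,y)+d(y,z).
\end{equation}
For $w\in\tW_\chi$, let $\delta_w\in\sH_{wy,y}$ be the rank one sheaf supported on $w\bJ_y$. Convolution with it is a translation. Thus $\delta_w\star\delta_{w'}\cong\delta_{ww'}$ and $\delta_w\star\Delta_{y,z}\cong\Delta_{wy,wz}\star\delta_w$, and likewise for $\nabla$. We call $\Delta_{x,wy}\star\delta_w$ and $\nabla_{x,wy}\star\delta_w$ the \emph{standard} and \emph{costandard} objects of $\sH_{x,y}$. They are the two extensions from $\bJ_xw\bJ_y$.

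We will use the contraction principle \cite{Br}. If $\Gm$ acts linearly with positive weights on an affine space, $i$ is the inclusion of the origin, and $\cF$ is an equivariant complex, then
\begin{equation}\label{e:contract}
i^!\cF\cong\RG(\cF).
\end{equation}
Our actions come from cocharacters of $S$. Since $\chi$ has finite order, passing to a multiple of the cocharacter turns twisted equivariance into ordinary equivariance.

\subsection{Crossing a wall}

\begin{proposition}\label{p:wall}
Let $x$ and $y$ lie in adjacent chambers.
\begin{enumerate}
\item[(i)] The objects $\Delta_{x,y}$ and $\nabla_{y,x}$ are mutually inverse.
\item[(ii)] If the wall between them is not singular, then $\Delta_{x,y}\to\nabla_{x,y}$ is an isomorphism.
\item[(iii)] If it is singular, then the kernel and the cokernel of $\Delta_{x,y}\star\delta_s\to\nabla_{x,y}\star\delta_s$ are both isomorphic to $\one$.
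\end{enumerate}
\end{proposition}

\begin{proof}
The object $\cF=\Delta_{x,y}\star\nabla_{y,x}$ is supported on $\bP$, and
\[
\cF_g=\RG\bigl(h\in U_+/U_+^>,\ (\nabla_{y,x})_{h^{-1}g}\bigr)[d].
\]
By Lemma \ref{l:P}, only $g=1$ and $g=n$ need be considered. For $g=1$ we get $\RG(\mathbb A^d,\Ql)[2d]=\Ql$. For $g=n$ we get $\RG(nO,\nabla_{y,x})[d]$. The affine space $nO$ is open in $\bP/\bJ_x$, so by \eqref{e:contract} this is a shift of the costalk of $\nabla_{y,x}$ at $n$. It vanishes, because $\bJ_y\bJ_x$ lies in the big Bruhat cell and $n$ does not. Hence $\cF\cong\one$.

Inversion on $\bG$ reverses convolution and replaces $\chi$ by $\chi^{-1}$. Applying it to $\Delta_{y,x}\star\nabla_{x,y}\cong\one$ for $\chi^{-1}$ gives $\nabla_{y,x}\star\Delta_{x,y}\cong\one$. This proves (i).

Suppose that $n$ does not exist or that $s\notin\tW_\chi$. Then $\bJ_x$ is the only relevant double coset in $\bP$, and the computation at $g=1$ also gives $\Delta_{x,y}\star\Delta_{y,x}\cong\one$. By uniqueness of inverses, $\Delta_{x,y}\cong\nabla_{x,y}$. So $\nabla_{x,y}$ has no stalks on the boundary, and the canonical map is an isomorphism.

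Otherwise, consider the cone of $\Delta_{x,y}\star\delta_s\to\nabla_{x,y}\star\delta_s$. Its stalks vanish outside $\bQ$. By Lemma \ref{l:P}, it is supported at the base point $i$ of $\bP/\bJ_x$. Applying $i^!$ and then \eqref{e:contract} on $O$ identifies it with
\[
i^!(\Delta_{x,y}\star\delta_s)[1]\cong\RG(Y,\cK)[d+1].
\]
This is zero if the wall is not singular. If the wall is singular, Lemma \ref{l:singular} shows that it has rank one in each of the degrees $-1$ and $0$, and no other cohomology.
\end{proof}

\begin{corollary}\label{c:inv}
Let $x,y,z$ be generic.
\begin{enumerate}
\item[(i)] The object $\Delta_{x,y}$ is invertible, with inverse $\nabla_{y,x}$.
\item[(ii)] On $\sW_x$, the functor $-\star\Delta_{x,y}$ is left t-exact and $-\star\nabla_{x,y}$ is right t-exact.
\item[(iii)] If no singular wall separates $y$ from both $x$ and $z$, then $\Delta_{x,y}\star\Delta_{y,z}\cong\Delta_{x,z}$ and $\nabla_{x,y}\star\nabla_{y,z}\cong\nabla_{x,z}$.
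\item[(iv)] If no singular wall separates $x$ from $y$, then $\Delta_{x,y}\cong\nabla_{x,y}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Invertibility follows from \eqref{e:add} and Proposition \ref{p:wall}, along a minimal gallery. Let $\pi_x$ and $\pi_y$ be the projections from $\bG/(\bJ_x\cap\bJ_y)$ to $\bG/\bJ_x$ and $\bG/\bJ_y$. They are affine, and are fibrations in affine spaces of dimension $d=d(x,y)$. We have $-\star\Delta_{x,y}=\pi_{y!}\pi_x^*[d]$. Its inverse is its right adjoint $\pi_{x*}\pi_y^![-d]$, which takes $\one$ to $\nabla_{y,x}$. This proves (i), and also
\begin{equation}\label{e:star}
-\star\nabla_{y,x}\cong\pi_{x*}\pi_y^![-d].
\end{equation}
Now (ii) follows from Artin's theorem \cite[4.1.1--4.1.2]{BBD}.

For (iii), a minimal gallery reduces us to the case where $y$ and $z$ are adjacent. If their wall does not separate $x$ from $y$, use \eqref{e:add}. Otherwise the wall is not singular, and we use $\Delta_{x,y}\cong\Delta_{x,z}\star\Delta_{z,y}$ and $\Delta_{z,y}\star\Delta_{y,z}\cong\one$. Taking inverses gives the statement for $\nabla$. Part (iv) follows from (i) and from (iii) with $z=x$.
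\end{proof}

\subsection{Restriction to irrelevant points}

\begin{proposition}\label{p:support}
The stalks of every object of $\sH_{x,y}$ vanish outside $\bJ_x\tW_\chi\bJ_y$.
\end{proposition}

We first need a boundedness lemma. In it, and in the proof of the proposition, $B$ and $U$ stand for their groups of $K$-points.

\begin{lemma}\label{l:bounded}
Let $\Sigma\subset G(K)$ be bounded and left $\bJ_x$-invariant. Suppose that $\Sigma$ misses all Bruhat cells of smaller length than a cell $C$. Then $\Sigma\cap C\subseteq U_0\cN U_0$ for a bounded subset $U_0\subset U$.
\end{lemma}

\begin{proof}
Let $G_0$ be a special parahoric subgroup attached to $\cA$, and let $\Gamma\subseteq\bJ_x$ be a congruence subgroup normal in $G_0$. Let $\alpha$ be a simple root, with reflection $\dot s\in G_0$. Every coset in $B\dot sB/B$ has a representative in $(U_\alpha\cap G_0)\dot s$ or in $U_{-\alpha}\cap G_0$. By the rank one formulas of \S\ref{ss:A2}, the representatives outside $\Gamma$ form a bounded subset of the affine variety $B\dot sB$.

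Using a reduced expression for $C$, write $g\in\Sigma\cap C$ as $k_1\cdots k_mb$, with such representatives $k_i$ and with $b\in B$. No $k_i$ lies in $\Gamma$, since otherwise $\Gamma g\subseteq\Sigma$ would meet a shorter cell. Also $b$ is bounded, because $g$ and the $k_i$ are. Hence $\Sigma\cap C$ is bounded in the affine variety $C$, and its Bruhat coordinates are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:support}]
Call an object \emph{null} if its stalks vanish on $\cN$. If $j$ is the inclusion of an orbit which does not meet $\cN$, then $j_!j^*\cF$ is null for every $\cF$. So it suffices to show that null objects are zero.

An object $\cF$ is null if and only if $\Hom(\cF,\nabla[i])=0$ for every costandard $\nabla$ and every $i$. To see this, consider the top cohomology sheaf of $\cF$ on $\bJ_xw\bJ_y$, whose stabilizers are connected.

We claim that convolution with any $\nabla_{y,z}$, on either side, preserves the triangulated categories generated by costandard objects. By inversion, translation and Corollary \ref{c:inv}(iii), it is enough to consider $\nabla_{x,y}\star\nabla_{y,z}$ with $y$ and $z$ adjacent. This is $\nabla_{x,z}$, unless the wall is singular and separates $x$ from $y$. In that case $\nabla_{x,y}\star\Delta_{y,z}\cong\nabla_{x,z}$, and the cone of $\Delta_{y,z}\to\nabla_{y,z}$ is an extension of shifts of $\delta_s$. The claim follows. By adjunction, convolution with any $\Delta_{y,z}$, on either side, preserves null objects.

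Let $\cF\in\sH_{x,y}$ be null, and let $\Sigma\subset G(K)$ be the set where its stalks are nonzero. Move $x$ and $y$ in a strictly dominant direction to generic points $x'$ and $y'$. Then $\cF'=\Delta_{x',x}\star\cF\star\Delta_{y,y'}$ is null, and its stalks vanish outside $\bJ_{x'}^+\Sigma\bJ_{y'}^+$. In particular it vanishes on each Bruhat cell which misses $\Sigma$.

If $\Sigma$ is nonempty, let $C$ be a shortest cell meeting it, and take $U_0$ from Lemma \ref{l:bounded}. For $x'$ and $y'$ far enough, $U_0\subseteq\bJ_{x'}^+\cap\bJ^+_{y'}$. On $C$, the stalks of $\cF'$ are then confined to $\bJ_{x'}\cN\bJ_{y'}$, where they vanish. So $\cF'$ meets fewer Bruhat cells than $\cF$ does. By induction $\cF'=0$, and so $\cF=0$ by Corollary \ref{c:inv}(i).
\end{proof}

A bounded set meets only finitely many of the double cosets $\bJ_xw\bJ_y$. Hence every object of $\sH_{x,y}$ is an iterated extension of shifted standard objects, and the shifts are read off from its stalks. The simple perverse objects are the intermediate extensions from these orbits. This proves Theorem \ref{t:KL}(i).

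\section{Convolution product and main results}

\subsection{The Coxeter group}\label{ss:coxeter}
Fix $\bJ=\bJ_x$. The group $\tW_\chi$ permutes the singular walls. Let $W^\circ\subseteq\tW_\chi$ be generated by the reflections in them. It lies in the affine Weyl group, so it acts faithfully and properly on $\cA$. By \cite[V, \S 3]{Bou}, it is a Coxeter group acting simply transitively on the components of the complement of the singular walls. Its simple reflections are those in the walls of the component containing $x$.

Let $\Omega$ be the stabilizer of that component. Then $\tW_\chi=W^\circ\rtimes\Omega$, and $l(w)$ is the number of singular walls between $x$ and $wx$. By Lemma \ref{l:singular}, $W^\circ=1$ exactly when $\chi$ is nonsingular.

Put $\Delta_w=\Delta_{x,wx}\star\delta_w$ and $\nabla_w=\nabla_{x,wx}\star\delta_w$. Corollary \ref{c:inv} shows that $\Delta_w$ has inverse $\nabla_{w^{-1}}$, and that
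\begin{equation}\label{e:length}
\Delta_u\star\Delta_w\cong\Delta_{uw}\ \text{ if }l(uw)=l(u)+l(w),\qquad
\Delta_w\cong\IC_w\cong\nabla_w\ \text{ if }l(w)=0.
\end{equation}

For a simple reflection $s$ there are exact sequences
\begin{equation}\label{e:ses}
0\to\one\to\Delta_s\to\IC_s\to0,\qquad0\to\IC_s\to\nabla_s\to\one\to0.
\end{equation}
Indeed, choose $y$ in a chamber bordering the wall of $s$, with no singular wall between $x$ and $y$. The equivalence $\Delta_{x,y}\star-\star\Delta_{y,x}$ from $\sH_{y,y}$ to $\sH_{x,x}$ matches standard objects and costandard objects, by Corollary \ref{c:inv}(iii). It is therefore t-exact, and \eqref{e:ses} follows from Proposition \ref{p:wall}(iii).

\subsection{Proof of Theorem \ref{t:KL}: stalks of simple objects}\label{ss:KL}
We normalize the Hecke algebra as in \cite{Soe}. Its standard basis is $H_w$, and its Kazhdan--Lusztig basis is $\uH_w=\sum_u\sv^{l(w)-l(u)}P_{u,w}(\sv^{-2})H_u$. Thus $\uH_s=H_s+\sv$. If $l(ws)>l(w)$, then $\uH_w\uH_s=\uH_{ws}+\sum_{u<w}m_u\uH_u$ with integers $m_u$. Put
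\[
\ch\cF=\sum_{u,i}\dim H^{-d(u)-i}(\cF_u)\,\sv^iH_u.
\]

\emph{Step I: parity.} Call $\cF$ even if only terms with $i\equiv l(u)\pmod 2$ occur, and \emph{parity} if $\cF$ or $\cF[1]$ is even. The map $\ch$ is additive on triangles of even objects, and an even object is an iterated extension of even objects $\Delta_u[i]$. By \eqref{e:length} and \eqref{e:ses}, $\Delta_u\star\IC_s$ is an extension of $\Delta_{us}$ and $\Delta_u[\epsilon]$, where $\epsilon=l(us)-l(u)$. Hence, if $\cF$ is parity, so is $\cF\star\IC_s$, and
\[
\ch(\cF\star\IC_s)=\ch\cF\cdot\uH_s.
\]

\emph{Step II: purity.} Work over a finite field over which $\IC_w$ and $\IC_s$ are defined, and normalize them to be pure of weight $0$. The theory of weights \cite[\S 5]{BBD} applies after smooth pullback to the quotient of $\bG$ by a small congruence subgroup. The convolution $\IC_w\star\IC_s$ has weights $\le0$, being a $!$-pushforward.

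Over the finite field, $\Delta_s$ is still invertible, since its products with $\nabla_s$ are twists of $\one$. So the proof of \eqref{e:star} applies there. It expresses $-\star\nabla_s$ by a $!$-pullback and a $*$-pushforward, and hence $\IC_w\star\nabla_s$ has weights $\ge0$. The quotient $\nabla_s/\IC_s$ is $\one\otimes V$ for a line $V$. The costalk of $\IC_s$ at the base point is $V[-1]$, which therefore has weights $\ge0$. The triangle
\[
\IC_w\otimes V[-1]\to\IC_w\star\IC_s\to\IC_w\star\nabla_s
\]
now shows that $\IC_w\star\IC_s$ is pure. Over $k$, it is a direct sum of shifted simple perverse sheaves. Convolution with $\IC_u$ for $u\in\Omega$ is a t-exact equivalence, and takes $\IC_w$ to $\IC_{wu}$.

\emph{Step III: induction.} We show that $\ch\IC_w=\uH_w$, which is (ii). For $l(w)=0$, this is \eqref{e:length}. Assume it in lengths at most $l(w)$, let $l(ws)>l(w)$, and put $\cG=\IC_w\star\IC_s$. By Step I, $\ch\cG=\uH_w\uH_s$. This involves no negative power of $\sv$, so $\cG\in{}^pD^{\le0}$.

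It follows that the map $\IC_w\star\nabla_s\to\IC_w$ is nonzero, since otherwise $\IC_w[-1]$ would be a summand of $\cG$. Convolving $\nabla_s\to\one$ with $\Delta_s$ gives a nonzero map $\one\to\Delta_s$, which must be a multiple of the one in \eqref{e:ses}. Hence $\IC_w\to\IC_w\star\Delta_s$ is nonzero. Its source is simple and its target lies in ${}^pD^{\ge0}$, so its cone $\cG$ lies in ${}^pD^{\ge0}$.

Thus $\cG$ is perverse, and it is semisimple by Step II. The multiplicity of $\IC_u$ in $\cG$ is the constant term of the coefficient of $H_u$ in $\ch\cG$. Therefore
\begin{equation}\label{e:decomp}
\IC_w\star\IC_s\cong\IC_{ws}\oplus\bigoplus_{u<w}\IC_u^{\oplus m_u},
\end{equation}
and $\ch\IC_{ws}=\uH_{ws}$.

\emph{Step IV: conclusion.} By \eqref{e:decomp}, each $\IC_w$ is a summand of a product of one object of length zero and several $\IC_s$. So Step II shows that semisimple complexes are closed under convolution. Induction using \eqref{e:decomp} gives $\ch(\cF\star\IC_w)=\ch\cF\cdot\uH_w$ for parity $\cF$. This proves (iii).

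If $l(w)=0$, then $\IC_w$ is clean by \eqref{e:length}, and $-\star\IC_w$ is t-exact by Corollary \ref{c:inv}(ii). If $l(w)>0$, choose $s$ with $l(sw)<l(w)$. Then $P_{sw,w}=1$, so $\IC_w$ is not clean. Also $\ch(\IC_s\star\IC_w)=(\sv+\sv^{-1})\uH_w$, so $\IC_s\star\IC_w$ is not perverse. This proves (iv). \qed

\subsection{Proof of Theorem \ref{t:main}: cleanness and the action}
If $\chi$ is nonsingular, then every element of $\tW_\chi$ has length zero. Theorem \ref{t:KL}(iv) gives (b), (c) and (d), and \eqref{e:length} gives the product formula. Moreover $\Hom(\IC_u,\IC_w[1])=\Hom(\Delta_u,\nabla_w[1])$. This vanishes for $u\neq w$ by adjunction, and for $u=w$ because the stabilizer is connected. So $\sHg$ is semisimple.

If $\chi$ is singular, there is a simple reflection $s$. Then $\IC_s$ is not clean and $\IC_s\star\IC_s$ is not perverse. So (b), (c) and (d) all fail. \qed

\subsection{Proof of Theorem \ref{t:monoidal}: monoidal equivalence}\label{ss:monoidal}
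We first extend $\chi$ to the loop group of $T$; compare \cite{CR}. The Lang isogeny and $\bar\mu$ define a Frobenius-equivariant commutative extension of $\bT$ by the group $\mu_\infty$ of roots of unity. Since $\mu_\infty$ is divisible, $\mathrm{Ext}^2_{\bZ[\mathrm{Fr}^{\pm1}]}(\Lambda,\mu_\infty)=0$. So the extension prolongs to $T(K)$. It defines a Frobenius-equivariant multiplicative local system $\tilde\chi$ extending $\chi$.

Let $\Lambda^+\subseteq\Lambda$ consist of the elements which translate $\cA$ by a dominant vector. This monoid is stable under Frobenius and generates $\Lambda$. For $\lambda\in\Lambda^+$, let $\cL_\lambda$ be the equivariant local system on $\bJ\lambda\bJ$ which restricts to $\tilde\chi$ on $\lambda\bT$. The function $d$ is additive on $\Lambda^+$, so \eqref{e:prod} identifies $\bJ\lambda\bJ\times^{\bJ}\bJ\lambda'\bJ$ with $\bJ\lambda\lambda'\bJ$. There is a unique isomorphism from the twisted product of $\cL_\lambda$ and $\cL_{\lambda'}$ to $\cL_{\lambda\lambda'}$ extending the multiplicative structure of $\tilde\chi$. By uniqueness, these isomorphisms are associative.

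Thus $\lambda\mapsto\Delta_\lambda$ is a Frobenius-equivariant monoidal functor from $\Lambda^+$ to the groupoid of invertible objects of $\sHg$. Since $\Lambda^+$ is commutative and cancellative, the map of classifying spaces $B\Lambda^+\to B\Lambda$ is a homotopy equivalence. So the functor extends to $\Lambda$, uniquely up to unique isomorphism, and the extension is again equivariant. By Theorem \ref{t:main}, it sends $\lambda$ to $\IC_\lambda$, and identifies finite dimensional $\Lambda$-graded vector spaces with $\sHg$. Since $\Lambda=X^*(\check T^I)$, this proves the first assertion.

Perverse sheaves over $\Fq$ embed fully faithfully in Frobenius-equivariant perverse sheaves over $k$ \cite[5.1.2]{BBD}. In $\sHg$, the latter correspond to $\Lambda$-graded spaces with an automorphism covering Frobenius. By cleanness, such an object is extended by zero from shifted local systems on finitely many orbits. It descends to $\Fq$ exactly when the eigenvalues of the automorphism are $\ell$-adic units, that is, when the automorphism defines a continuous action of $\Gal(k/\Fq)$. \qed

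\subsection{Proof of Theorem \ref{t:type}: realization of the family}
The following argument is in the spirit of \cite{Dat,Bl}. We write $J_y=\bJ_y(\Fq)$, and similarly for the other groups. As in \cite{KS}, realize $\Pi$ on the locally constant, compactly supported functions on $G(F)/U(F)$ which transform by $\bar\mu$ under $T^0$ on the right. For generic Frobenius-fixed $y$, define
\[
\Theta_y:\ind_{J_y}^{G(F)}\mu_y\to\Pi,\qquad(\Theta_yf)(g)=\int_{U(F)}f(gu)\,du.
\]

Let $y$ move away from $x$ along a strictly dominant Frobenius-fixed ray. Up to a nonzero scalar, convolution with the trace function of $\Delta_{x,y}$ is
\[
(R_yf)(g)=\int_{J_y^+}f(gu)\,du.
\]
By Corollary \ref{c:inv}(i), the trace formula and Lang's theorem, $R_y$ is an isomorphism from $\ind_{J_x}^{G(F)}\mu_x$ to $\ind_{J_y}^{G(F)}\mu_y$. Also $\Theta_yR_y$ is a nonzero multiple of $\Theta_x$.

Suppose that $\Theta_xf=0$, and let $\Sigma$ be the support of $f$. Once $J_y^+$ contains $U(F)\cap\Sigma^{-1}\Sigma$, we have $R_yf=0$. Hence $f=0$.

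The image of $\Theta_x$ equals that of each $\Theta_y$. So it contains the function supported on $J_y^-T^0U(F)$ and equal to $1$ on $J_y^-$. The groups $J_y^-$ form a basis of neighbourhoods of $1$ in the opposite unipotent group. Hence the translates of these functions span all elements of $\Pi$ supported in a translate of the big cell. By a partition of unity on $G(F)/B(F)$, they span $\Pi$. \qed

\appendix
\section{Postponed proofs}\label{s:app}

For $SU_3$ we keep the notation of \S\ref{ss:filt}. Let $\pi$ be a uniformizer of $E$. We use the following standard facts; see \cite[V, \S 3]{Se}:
\[
v(\pi-\bar\pi)=t+1,\qquad v(y-\bar y)\ge v(y)+t,\qquad\Tr(E_{\ge m})=L_{\ge m+t}.
\]
Thus the nonzero elements of $E^0$ have valuations $t+1+2\bZ$. The element $\eta_0=\pi/(\pi-\bar\pi)$ has trace $1$ and valuation $-t$. If $r>r_0$, then $r$ is odd, because $E_{\ge r}=L_{\ge r}+E_{>r}$ for even $r$.

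\subsection{Proof of Lemma \ref{l:nu}}\label{ss:A1}
\emph{Existence.} Put $M=L_{>r_0/2}+E_{>r-r_0/2}$ and $M_0=L_{>r_0}+E_{>r}$. Then $M\cdot M\subseteq M_0\subseteq M$, and $\theta$ is trivial on $1+M_0$. Suppose that $\eta$ has the required trace and valuation, and that $z\in E^0$ satisfies $v(\eta z)>r_0/2$. Then
\[
\eta z=(\eta-\eta_0)z+\eta_0z\in M.
\]
If $r_0=0$, then $M=M_0$ and \eqref{e:adapted} is automatic. We take $\eta=\eta_0$ if $r=0$. If $r$ is odd, we add to $\eta_0$ an element of $E^0$ of valuation $-r-t$.

Let $r_0>0$. Then $\theta(1+y)$ is a character sheaf on the additive group $M$. Descend to a finite residue field and apply Pontryagin duality. This gives $\theta(1+y)=\psi(\phi(y))$, where $\phi:E\to L$ is $L$-linear, and $\psi$ comes from an additive character which is trivial on $L_{>0}$ but not on $L_{\ge0}$. Since $L_{\ge r_0}\subseteq M$, the definition of $r_0$ gives $v(\phi(1))=-r_0$.

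Write $\phi(y)=\phi(1)\Tr(\bar\eta y)$, so that $\Tr\eta=1$. Since $E_{\ge r}\subseteq M$, the definition of $r$ says that $L_{>r_0}$ contains $\Tr(\bar\eta E_{\ge r+1})$ but not $\Tr(\bar\eta E_{\ge r})$. Hence $v(\eta)+r+t=r_0$. Finally, $\phi$ vanishes on $\eta E^0$, which gives \eqref{e:adapted}.

\emph{Proof of (i).} If $b=\eta c+z$, then $c=\Tr b$ and $z=\bar\eta b-\eta\bar b$. The upper bounds follow from $v(b)\ge\nu(b)+\min\{\rho,r_0/2\}$ and the definition of $\nu$. For the lower bound, $v(c)\ge v(b)$, and by \eqref{e:depths},
\[
v(z)\ge v(b)+\rho-A+t\ge v(b)-A+r_0/2.
\]
Finally, $\bar b=\Tr b-b$ and $\nu(\Tr b)\ge v(\Tr b)-A\ge\nu(b)$. So $\nu(\bar b)\ge\nu(b)$, and equality follows by symmetry.

\emph{Proof of (ii).} Let $e=\dep(\theta/\theta')$, and use primes for the data of $\theta'$. We allow any adapted $\eta$ and $\eta'$, so the case $e=0$ proves independence of the choice. Each of $r,r_0,\rho$ either is the same for $\theta$ and $\theta'$, or is at most $e$ for both.

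In particular $|r_0-r_0'|\le e$. We also have $|A-A'|\le e$. Indeed, if $r\neq r'$, then $A$ and $A'$ lie in $[t,t+e]$. If $r=r'$ and $r_0\neq r_0'$, they lie in $[t+r-e,t+r]$. Otherwise $A-A'=\rho-\rho'$.

Since $\eta c+z=\eta'c+(z+(\eta-\eta')c)$, the inequality $\nu'\ge\nu-e$ will follow from
\begin{equation}\label{e:eta}
v(\eta-\eta')\ge r_0'/2-A-e.
\end{equation}
Suppose first that $r_0,r_0'\le e$. Then both $v(\eta)$ and $v(\eta')$ satisfy this bound. For $\eta$, use $v(\eta)\ge-A$. For $\eta'$, the excess is $r_0'/2+\rho+(r-r'-r_0+e)$, and the bracket is nonnegative both when $r=r'$ and when $r'\le e$.

Otherwise $r_0=r'_0>e$, so $r=r'$ and $v(\eta)=v(\eta')$. Let $z$ range over the elements of $E^0$ with $v(\eta z)>\max\{r_0/2,e\}$, and put $c=1+(\eta'-\eta)z\in\cO_L^\times$. Since $1+\eta'z=c(1+\eta z/c)$,
\[
\theta(c)=\theta(1+\eta'z)=\theta'(1+\eta'z)=1.
\]
So the elements $(\eta'-\eta)z$ form an ideal contained in $L_{\ge r_0+2}$. Some admissible $z$ has $v(\eta z)\le\max\{r_0/2,e\}+2$. Hence $v(\eta'-\eta)\ge v(\eta)+r_0-\max\{r_0/2,e\}$, which implies \eqref{e:eta}. \qed

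\subsection{Proof of Proposition \ref{p:rankone}}\label{ss:A2}
For $SL_2$, put $\omega=1+aa'$. Then
\[
u_+(a)u_-(a')=u_-(a'/\omega)h_\alpha(\omega)u_+(a/\omega),\qquad
u_-(a')=u_+(1/a')\begin{pmatrix}0&-1/a'\\a'&0\end{pmatrix}u_+(1/a').
\]
If $\dep\chi_\alpha>0$, then $U'_-=U_-$; if $\dep\chi_\alpha=0$, then $U'_-=U_-^>$. All the assertions follow.

For $SU_3$, put $\theta=\chi_\alpha$ and $\kappa=2c$. Then $U_\pm$ is defined by $\nu(b)\ge\pm\kappa$. We always write $b=\eta a\bar a+z$ with $z\in E^0$. By Lemma \ref{l:nu}(i), $2v(a)\ge\nu(b)+A$.

\emph{Proof of (i).} The group law is $(a,b)(a_1,b_1)=(a+a_1,b+b_1+a\bar a_1)$, and $(a,b)^{-1}=(-a,\bar b)$. We have
\[
\nu(a\bar a_1)\ge v(a\bar a_1)-A\ge(\nu(b)+\nu(b_1))/2,
\]
so the sets in question are groups. The torus acts by $(a,b)\mapsto(ya,y\bar yb)$, where $y$ is a unit for elements of $\bT$.

The same estimate shows that two elements of $U_+$ lie in the same coset of $U_+^>$, on either side, exactly when
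\begin{equation}\label{e:coset}
2v(a-a_1)>A+\kappa\quad\text{and}\quad\nu(b-b_1)>\kappa.
\end{equation}
In the coordinates $(a,z)$, the groups $U_+$ and $U_+^>$ are products of lattices. Coordinates on the quotient are the coefficient of $a$ in degree $(A+\kappa)/2$, if $A+\kappa\in2\bZ$, and that of $z$ in degree $r_0/2+\kappa$, if this lies in $t+1+2\bZ$. Both conditions are invariant under $\kappa\mapsto-\kappa$. This proves (i).

\emph{Proof of (ii).} Let $g=u_+(a,b)$ and $g'=u_-(a',b')$. Put $y=aa'$ and $\epsilon=(\nu(b)+\nu(b'))/2\ge0$, so that $v(y)\ge A+\epsilon$. Comparing first rows and first columns gives
\[
gg'=u_-\Bigl(\frac{a'+\bar ab'}{\omega},\frac{b'}{\omega}\Bigr)\,h_\alpha(\omega)\,u_+\Bigl(\frac{a+b\bar a'}{\omega},\frac b\omega\Bigr),\qquad\omega=1+y+bb'.
\]
Since $g'\in U'_-$, we have $2v(y)\ge v(bb')>0$, so $\omega\in1+E_{>0}$. Next, $b\bar\omega-b=b\bar y+b\bar b\,\bar b'$. By Lemma \ref{l:nu}(i), both terms have $\nu\ge v(b)\ge\kappa$. As $b/\omega=b\bar\omega/\Nm\omega$, the right factor lies in $U_+$.

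Symmetrically, $\nu(b'\bar\omega-b')\ge v(b')>-\kappa$, and so $\nu(b'/\omega-b')>-\kappa$. Also $2v(\bar ab')>A-\kappa$. By \eqref{e:coset}, the left factor lies in $g'U_-^>$.

It remains to compute $\theta(\omega)$. Write $\omega=\omega_0+\eta(\omega-\bar\omega)$, with $\omega_0=\Tr(\bar\eta\omega)$. Expanding $bb'$ gives
\begin{align*}
\omega_0&=\Nm(1+\bar\eta y)+zz',\\
\eta(\omega-\bar\omega)&=\eta(y-\bar y)+\eta(\eta-\bar\eta)y\bar y+\eta a\bar a\,z'+\eta a'\bar a'z.
\end{align*}
Here $v(\eta y)\ge\rho+\epsilon$ and $v(zz')\ge r_0+2\epsilon$. In the second line, the first two terms have valuation at least $t+\rho+\epsilon\ge r_0/2+\rho/2+\epsilon$. The last two have valuation at least $r_0/2+\rho+2\epsilon$. So if $\rho+\epsilon>0$, then $\omega_0$ is a unit, and \eqref{e:adapted} gives
\begin{equation}\label{e:pairing}
\theta(\omega)=\theta(\omega_0)=\theta(\Nm(1+\bar\eta aa'))\,\theta(1+zz').
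\end{equation}
This is trivial on $U_+\times U^>_-$, where $\epsilon>0$.

Now fix $g'\in U'_-\setminus U_-^>$. Then $v(\eta a'\bar a')=\rho-\kappa$ or $v(z')=r_0/2-\kappa$. There are three cases.

Suppose that $\rho>0$. If the first equality holds, restrict \eqref{e:pairing} to $z=0$; then $\bar\eta aa'$ runs over $E_{\ge\rho}$. If the second holds, restrict to $a=0$; then $zz'$ runs over $L_{\ge r_0}$. Either way $\theta(\omega)$ is nontrivial.

Suppose that $\rho=0<r_0$. Both $v(b')$ and $v(z')$ exceed $-\kappa$, so $v(\eta a'\bar a')>-\kappa$. Hence $v(z')=r_0/2-\kappa$. For $a=0$ we have $v(\eta(\omega-\bar\omega))=v(\eta a'\bar a'z)>r_0/2$. So $\theta(\omega)=\theta(1+zz')$, which is nontrivial.

Suppose that $r_0=0$. Since $v(b')>-\kappa$, we must have $v(\eta a'\bar a')=v(z')=-\kappa$. Hence $\kappa\equiv t+1\pmod2$ and $r$ is odd. Write $b'=\eta_0a'\bar a'+z_0$. Then $v(\eta_0a'\bar a')=r-\kappa$ and $v(z_0)>-\kappa$. For $a=0$ we have $zz_0\in L_{>0}$, so $\theta(\omega)=\theta(1+\eta_0a'\bar a'z)$. This is nontrivial, because $\eta_0a'\bar a'z$ runs over $E_{\ge r}/E_{>r}$.

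\emph{Proof of (iii).} Let $n_0$ be the antidiagonal matrix with entries $1,-1,1$. Comparing first columns and last rows gives
\[
u_-(a',b')=u_+(*,1/b')\,n_0h_\alpha(b')\,u_+(*,1/b').
\]
If $g'\in U_-\setminus U'_-$, then $\nu(b')=v(b')=-\kappa$. So $\nu(1/b')=\nu(\bar b')-2v(b')=\kappa$, and the outer factors lie in $U_+$. The element $m(g')=n_0h_\alpha(b')$ conjugates $u_+(*,b)$ to $u_-(*,b'\bar b'b)$, and its square lies in $\bT$. The assertions follow. \qed

\subsection{Proof of Proposition \ref{p:comm}}\label{ss:A3}
The assertion does not depend on the origin of $\cA$, and concerns only the rank two subgroup determined by $\alpha$ and $\beta$. We may assume that its root system is irreducible. Up to isogeny and restriction of scalars, it is then a group over a field $L$ which is split of type $A_2$, $B_2$ or $G_2$, or is of type ${}^2A_3$, ${}^{3,6}D_4$ or ${}^2A_4$.

\emph{Reduced root systems.} Put $r_\gamma=\dep\chi_\gamma$. Let $a$ and $a'$ be the coordinates of $g$ and $g'$. By Chevalley's commutator formula, the coordinate $P_\gamma$ of $g_\gamma$ is an integer polynomial in the conjugates of $a$ and $a'$, homogeneous of bidegree $(i,j)$. Here $i,j\ge1$ are integers. So $v(P_\gamma)\ge iv(a)+jv(a')$, and we are done whenever $r_\gamma\le\max\{r_\alpha,r_\beta\}$.

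For any root $\gamma$, let $\tilde\gamma$ be the character by which $T$ acts on the coordinate of $U_\gamma$. Then
\begin{equation}\label{e:refl}
s_\gamma(h_{\gamma'}(y))=h_{\gamma'}(y)\,h_\gamma\bigl(\tilde\gamma(h_{\gamma'}(y))\bigr)^{-1},
\end{equation}
and $\tilde\gamma(h_{\gamma'}(y))$ is a product of conjugates of $y^{\pm1}$. So the roots $\gamma$ with $r_\gamma\le\max\{r_\alpha,r_\beta\}$ form a set closed under its own reflections. Inspection of the rank two systems shows that this set contains $i\alpha+j\beta$, except possibly when $\alpha$ and $\beta$ are short and $\gamma=i\alpha+j\beta$ is long. In that case it still contains all the short roots.

In the exceptional case, let $m\in\{2,3\}$ be the ratio of squared root lengths, and let $E$ be the field of the short roots. Use the notation of Lemma \ref{l:norm}. One of $i,j$ equals $1$, say $j$. We claim that $P_\gamma=\Tr(ca')$ with $v(c)\ge iv(a)$. In the split case this holds because the structure constant is $\pm m$. Otherwise $P_\gamma$ is an $L$-linear form in $a'$, and by independence of characters $c$ is the coefficient of $a'$ in the polynomial.

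If $\Tr=0$, there is nothing more to prove. If not, then $v(P_\gamma)\ge iv(a)+jv(a')+t$. Choose a short root $\gamma'$ with $\langle\gamma',\gamma^\vee\rangle=1$. The character $\tilde\gamma\circ h_{\gamma'}$ of $E^\times$ is algebraic over $L$, and is the $m$th power on $L^\times$, so it equals $\Nm$. By \eqref{e:refl}, $\dep(\chi_\gamma\circ\Nm)\le\max\{r_\alpha,r_\beta\}$. Lemma \ref{l:norm} gives $r_\gamma\le\max\{r_\alpha,r_\beta\}+2t$, which suffices.

\emph{Type ${}^2A_4$.} Use the form $\sum_{i\neq0}X_i\bar X_{-i}-X_0\bar X_0$, with matrix units $e_{ij}$. For $i,j\in\{\pm1,\pm2\}$ and $i\neq\pm j$, the root groups are
\[
u_i(a,b)=1+ae_{i0}+\bar ae_{0,-i}+be_{i,-i},\qquad u_{ij}(y)=1+ye_{ij}-\bar ye_{-j,-i}.
\]
Give the index $i$ to the data attached to $u_i$. The character sheaf attached to $u_{ij}$ is $\chi_i/\chi_j$. Put $r_{ij}=\dep(\chi_i/\chi_j)$ for all $i,j$. This is an ultrametric, with $r_{i,-i}=\rho_i$ and $r_{i,-j}\le\max\{r_i,r_j\}$. With $[g,g']=gg'g^{-1}g'^{-1}$, the nontrivial commutators are, up to inversion,
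\begin{align*}
[u_{ij}(y),u_{j,-i}(y')]&=u_i(0,\,yy'-\overline{yy'}),\\
[u_i(a,b),u_j(a',b')]&=u_{i,-j}(a\bar a'),\\
[u_{ij}(y),u_j(a,b)]&=u_i(ya,y\bar yb)\,u_{i,-j}(-y\bar b).
\end{align*}
The four required inequalities follow from \eqref{e:depths} and Lemma \ref{l:nu}:
\begin{align*}
\nu_i(yy'-\overline{yy'})&\ge v(yy')+t-r_{0,i}/2\ge v(yy')-\rho_i/2\ge v(yy')-(r_{ij}+r_{j,-i})/2,\\
2v(a\bar a')&\ge\nu_i(b)+\nu_j(b')+A_i+A_j\ge\nu_i(b)+\nu_j(b')+r_{i,-j},\\
\nu_i(y\bar yb)&\ge2v(y)-r_{ij}+\nu_j(b),\\
v(y\bar b)-r_{i,-j}/2&\ge v(y)-r_{ij}/2+v(b)-\rho_j/2\ge v(y)-r_{ij}/2+\nu_j(b).
\end{align*}
This completes the proof. \qed

\subsection{Proof of Lemma \ref{l:singular}}\label{ss:A4}
For $SL_2$, we can have $U'_-\neq U_-$ only in depth zero. Then $Y=\Gm$, and $\cK$ is the Kummer sheaf $\chi_\alpha$, whose cohomology vanishes unless it is trivial. If $\chi_\alpha$ is trivial, then $s\in\tW_\chi$, since $s(\tau)\tau^{-1}=h_\alpha(\tilde\alpha(\tau))^{-1}$ for $\tau\in\bT$.

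For $SU_3$, put $\theta=\chi_\alpha$ and $\kappa=2c$. Conjugation by $\tau\in\bT$ multiplies $m(g')=n_0h_\alpha(b')$ by $h_\alpha(y\bar y)$, for a unit $y$ depending algebraically on $\tau$. Also $s(h_\alpha(\omega))=h_\alpha(\bar\omega)^{-1}$. Hence $s\in\tW_\chi$ exactly when $\theta\circ\Nm$ is trivial. This is necessary for singularity of both the wall and the root, so we assume it; in particular $\rho=0$. Dropping primes, we have $\cK=\theta(b/b_0)$, where $n=n_0h_\alpha(b_0)$.

\emph{Case $r=0$.} The root is singular. Here $\nu=v$, $d=1$ and $Y=\Gm$. If $\kappa\equiv t\pmod2$, we may take $b=\eta_0a\bar a$, so $\cK$ is trivial. If $\kappa\equiv t+1$, we may take $b\in E^0$, and $\cK$ is a Kummer sheaf. Both assertions follow.

\emph{Case $r_0=0<r$.} The walls are those with $\kappa\equiv t+1\pmod2$, and $d=2$. Write $b=\eta_0a\bar a+z_0$. On $Y$ we have $v(z_0)=-\kappa$ and $v(\eta_0a\bar a/z_0)\ge r$. The leading coefficients $(\xi,\zeta)$ of $(a,z_0)$ identify $Y$ with $\mathbb A^1\times\Gm$, and
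\[
\cK=\theta_L(\zeta)\otimes\psi(\xi^2/\zeta).
\]
Here $\theta_L=\theta|_{\cO_L^\times}$ is a Kummer sheaf with trivial square, and $\psi$ is a nontrivial character sheaf on $\mathbb G_a$.

If $p=2$, then $\theta_L$ is trivial, so the root is not singular. For each $\zeta$, the sheaf $\psi(\xi^2/\zeta)$ is a nontrivial character sheaf in $\xi$, so $\RG(Y,\cK)=0$. If $p$ is odd, integration over $\xi$ is a Gauss sum. It yields the quadratic Kummer sheaf in $\zeta$, placed in degree $1$. So $\RG(Y,\cK)$ is $\RG(\Gm,\Ql)[-1]$ if $\theta_L$ is nontrivial, and zero otherwise.

\emph{Case $r_0>0$.} The root is singular. The variety $Y$ is defined by $v(\eta a\bar a)=-\kappa$, and is nonempty exactly when $\kappa\equiv v(\eta)\pmod2$. Write $b=\eta a\bar a(1+\bar\xi)$. Then $\xi\in\eta E^0$ and $v(\xi)\ge r_0/2$. Since $\theta\circ\Nm$ is trivial, $\cK=\theta(1+\xi)^{-1}$. So $Y=\Gm\times\mathbb A^{d-1}$, and $\cK$ is pulled back from the second factor. This settles the case $d=1$.

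If $d=2$, then $\theta(1+\xi)$ is a local system $\cQ$ on the line of leading coefficients of $\xi$. For $\xi=\eta z$ and $\xi'=\eta z'$,
\[
(1+\xi)(1+\xi')=(1+\eta\bar\eta zz')+\eta\bigl(z+z'+(\eta-\bar\eta)zz'\bigr).
\]
In terms of leading coefficients, this gives $\cQ(\xi)\cQ(\xi')=\cQ(\xi+\xi')\psi(\xi\xi')$. The character sheaf $\psi$ is nontrivial, since $\theta|_{\cO_L^\times}$ has depth $r_0$. Hence
\[
\RG(\cQ)\otimes\RG(\cQ^{-1})\cong\RG\bigl(\mathbb A^2,\cQ(\xi+\xi')\cQ(\xi')^{-1}\bigr)\cong\RG\bigl(\mathbb A^2,\cQ(\xi)\psi(-\xi\xi')\bigr)\cong\Ql[-2].
\]
Neither factor has cohomology in degree $0$, so each is $\Ql[-1]$. Thus $\RG(Y,\cK)\cong\RG(\Gm,\Ql)[-1]$. \qed

\end{document}
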